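\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\bd}{\partial_\infty}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\prob}{\operatorname{Prob}}

\title{Random walks on CAT(0) spaces without contracting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Bars proved positivity of the drift and a central limit theorem for random walks on CAT(0) spaces, assuming that the group contains two independent contracting isometries. We study what remains without this assumption. The drift is positive for every non-elementary action on a proper or finite-dimensional CAT(0) space, with no symmetry and only a first moment. Under a second moment, the central limit theorem holds for every action with positive drift on a symmetric space or a thick locally finite affine building, and on products of these with Euclidean spaces and with spaces carrying contracting elements. It does not hold for all non-elementary actions: we construct a proper two-dimensional counterexample, in which the fluctuations exceed any prescribed sublinear rate.

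\medskip\noindent\textbf{Keywords:} random walks, CAT(0) spaces, affine buildings, central limit theorem.
\end{abstract}

\section{Introduction}

\subsection{Limit laws in non-positive curvature}

Throughout, $G$ is a countable group acting by isometries on a complete CAT(0) space $(X,d)$ with basepoint $o$, and $|g|=d(o,go)$. The probability measure $\mu$ on $G$ is \emph{admissible}: its support generates $G$ as a semigroup. The random walk is $Z_n=\omega_1\cdots\omega_n$, with independent increments of law $\mu$. Moments refer to $|\cdot|$. Under a first moment, $|Z_n|/n$ converges almost surely to a constant $\lambda$, the \emph{drift}. We ask two questions.
\begin{itemize}
\item When is $\lambda$ positive?
\item When are the fluctuations of $|Z_n|$ Gaussian?
\end{itemize}
The action is \emph{non-elementary} if it fixes no point of $\bd X$ and preserves no flat, a point being a flat of dimension zero.

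Benoist and Quint proved the central limit theorem under a second moment for hyperbolic groups \cite{BQh}, and for linear groups under irreducibility or Zariski density assumptions \cite{BQl}. Fern\'os, L\'ecureux and Math\'eus treated cube complexes with their combinatorial metric \cite{FLM}. For general CAT(0) spaces, Le Bars answered both questions when $G$ contains two independent contracting isometries \cite[Th\'eor\`emes 2 and 7]{LB}. Choi did so in general geodesic spaces \cite{Choi}.

Less is known without contracting elements. Izeki proved that $\lambda>0$ for non-elementary actions on spaces that are proper or of finite telescopic dimension, when $\mu$ is symmetric with finite second moment \cite{Iz}. On affine buildings there is a central limit theorem for isotropic walks \cite{Par}, but an exotic building has too few automorphisms for this to cover the walks considered here. For type $\tilde A_2$, Le Bars proved simplicity of the Lyapunov spectrum and conjectured a central limit theorem \cite[\S1.2]{LB2}. The boundary dynamics of groups acting on buildings is studied further in \cite{CLB}.

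\subsection{Presentation of the results}

The first result removes the symmetry and the second moment from Izeki's theorem.

\begin{ithm}[Positivity of the drift]\label{T:drift}
Suppose that $X$ is proper or of finite telescopic dimension, that the action is non-elementary, and that $\mu$ has finite first moment. Then $\lambda>0$.
\end{ithm}

By the theorem of Karlsson and Margulis \cite{KM}, $Z_no$ then converges almost surely to a point of $\bd X$ and tracks a geodesic ray sublinearly. Our main result concerns the fluctuations.

\begin{ithm}[Central limit theorem]\label{T:clt}
Let $X=X_1\times\dots\times X_r$, and suppose that $G$ preserves this decomposition, possibly permuting the factors. Assume that each $X_i$ is of one of the following kinds:
\begin{enumerate}
\item[(i)] a Euclidean space;
\item[(ii)] a symmetric space of non-compact type, or a thick locally finite affine building;
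\item[(iii)] a complete CAT(0) space on which its stabiliser in $G$ has two independent contracting isometries.
\end{enumerate}
Let $\mu$ have finite second moment. If $\lambda>0$, then $(|Z_n|-n\lambda)/\sqrt n$ converges in law to a centred Gaussian of positive variance. If $\lambda=0$, then $|Z_n|/\sqrt n$ is tight.
\end{ithm}

The central limit theorem of \cite{LB} is the case of a single factor of kind (iii). Nothing is assumed about the action on the factors of kinds (i) and (ii). It may fix points at infinity, contain no regular element, or have several stationary measures.

\begin{icor}[Buildings and cube complexes]\label{C}
Let $\mu$ have finite second moment. Then $\lambda>0$ and the central limit theorem holds for
\begin{enumerate}
\item[(a)] every non-elementary action on a thick locally finite affine building;
\item[(b)] every cubical action without finite orbit in $X\cup\bd X$ on a finite-dimensional CAT(0) cube complex $X$, with its CAT(0) metric.
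\end{enumerate}
\end{icor}

For countable groups and locally finite buildings, part (a) proves the conjectured central limit theorem of \cite{LB2}, in every type and without symmetry of $\mu$.

One would like Theorem~\ref{T:clt} to hold in the generality of Theorem~\ref{T:drift}. This is false, whatever the centring and the normalisation.

\begin{ithm}[Failure of the central limit theorem]\label{T:ex}
Let $a_n>0$ with $a_n=o(n)$. There is a free, proper, non-elementary action of the free group $F_2$ on a proper, geodesically complete, two-dimensional CAT(0) space, with no finite orbit at infinity, for which the simple random walk has drift $1/2$ and the following property. If $m_n\in\R$ and $s_n>0$ are such that $(|Z_n|-m_n)/s_n$ is tight, then $\limsup s_n/a_n=\infty$. If this sequence converges in law, then the limit has an atom.
\end{ithm}

We leave two cases open: buildings that are not locally finite, and general proper cocompact actions. For the latter, note that kinds (ii) and (iii) cover the alternatives of the rank rigidity conjecture, as stated in \cite[Conjecture 1]{LB}. By Theorem~\ref{T:clt}, that conjecture would give the central limit theorem for all such actions with positive drift on irreducible geodesically complete spaces.

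\subsection*{Structure of the text}

Section~\ref{S:prelim} fixes notation and Section~\ref{S:drift} proves Theorem~\ref{T:drift}. Section~\ref{S:bd} attaches a strongly proximal boundary to an arbitrary action on a building or a symmetric space. Section~\ref{S:clt} uses it to prove Theorem~\ref{T:clt} and Corollary~\ref{C}. Section~\ref{S:ex}, which is independent of the others, proves Theorem~\ref{T:ex}.

\section{Preliminaries}\label{S:prelim}

We refer to \cite{BH} for CAT(0) geometry. A \emph{horofunction} is an element of the closure of $\{d(p,\cdot)-d(p,o):p\in X\}$ for pointwise convergence. Busemann functions $b_\xi$ vanish at $o$. The group acts on maps vanishing at $o$ by $(g\beta)(x)=\beta(g^{-1}x)-\beta(g^{-1}o)$, so that
\begin{equation}\label{E:coc}
\beta(gx)=\beta(go)+(g^{-1}\beta)(x).
\end{equation}
We write $\check\mu(g)=\mu(g^{-1})$. An axial isometry is \emph{contracting} if the balls disjoint from one of its axes have uniformly bounded projections to that axis. Two such isometries are \emph{independent} if their axes have no common endpoint.

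Let $Y$ be a space of kind (ii). Its \emph{apartments} are its maximal flats. Let $\fa$ be the model apartment and $\fa^+$ the closed model Weyl chamber. Fix $\rho\in\fa^+$ such that the unit ball about $\rho$ lies in $\fa^+$. We recall some standard facts; see \cite{KL,CLe}.

\paragraph{The boundary.}
The boundary $\bd Y$ is a spherical building. Its simplices form a compact metrisable space, and $\ch(Y)$ denotes the set of its chambers. Any two simplices lie in the boundary of an apartment. The apartments meeting a given closed ball form a compact family. The Euclidean cone $CY$ over the Tits boundary is CAT(0), and each apartment $A$ gives a flat $CA\subseteq CY$. For $v=t\xi\in CY$, put $b_v=tb_\xi$.

\paragraph{Retractions and sectors.}
For $\eta\in\ch(Y)$, identify the cone over $\eta$ with $\fa^+$ and define $\beta_\eta:Y\to\fa$ by $\langle\beta_\eta,v\rangle=-b_v$. This map is $1$-Lipschitz, and it is isometric on the apartments with $\eta$ at infinity. For $a\in\fa^+$, let $y+a$ be the point with coordinate $a$ in the sector from $y$ to $\eta$. This defines an action of the semigroup $\fa^+$ by $1$-Lipschitz maps, and $\beta_\eta(y+a)=\beta_\eta(y)+a$. There are $C_Y,c_Y>0$ such that
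\begin{equation}\label{E:sect}
\beta_\eta(y)=\beta_\eta(y')\quad\Longrightarrow\quad d(y+t\rho,y'+t\rho)\le C_Ye^{C_Yd(y,y')-c_Yt}\qquad(t\ge0).
\end{equation}
In a building, the two rays merge within a time proportional to $d(y,y')$. In a symmetric space, $y'=uy$ with $u$ in the unipotent radical of the stabiliser of $\eta$. The norm of $\log u$ is at most exponential in $d(y,y')$, and conjugation by the transvections along the ray contracts it exponentially.

\paragraph{Transversal spaces.}
A simplex $\sigma$ has a transversal space $Y_\sigma$ and a canonical $1$-Lipschitz map $\pi_\sigma:Y\to Y_\sigma$. We have $Y_\emptyset=Y$, and $Y_\sigma$ is a point if $\sigma$ is a chamber. Otherwise $Y_\sigma$ is of kind (ii) and has smaller rank. Its simplices at infinity correspond to the simplices $\tau\supseteq\sigma$, and $(Y_\sigma)_\tau=Y_\tau$.

Let $\zeta_1,\dots,\zeta_l$ be the vertices of $\sigma$, ordered by type. For $v\in CY$, let $\sum_ic_i\zeta_i$ be the orthogonal projection of $v$ to their span, in any flat $CA$ containing $v$ and $\sigma$. The vector $c(v,\sigma)=(c_i)$ is determined by $|v|$ and Tits angles. Put
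\[
b_v^\sigma=b_v-\sum_ic_i(v,\sigma)\,b_{\zeta_i}.
\]
If $\eta\supseteq\sigma$, the component of $\beta_\eta$ orthogonal to $\sigma$ is the composition of $\pi_\sigma$ with the corresponding retraction of $Y_\sigma$. Hence, for $v$ in the cone over a chamber containing $\sigma$,
\begin{equation}\label{E:transv}
|b^\sigma_v(y)-b^\sigma_v(y')|\le|v|\,d(\pi_\sigma y,\pi_\sigma y').
\end{equation}

\section{Positive drift}\label{S:drift}

In this section we prove Theorem~\ref{T:drift}. As in \cite{Iz}, the idea is that zero drift forces equality in Jensen's inequality at a harmonic point. We use an averaging map that involves all iterated midpoints, so that equality holds at once on the whole convex hull of an orbit.

For $X$ proper or of finite telescopic dimension, we use the following results.
\begin{enumerate}
\item[(F1)] If $G$ fixes no point of $\bd X$, there is a minimal non-empty closed convex invariant subset \cite[Proposition 4.1]{CM}, \cite[Proposition 1.8]{CLy}.
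\item[(F2)] If every element of $G$ has bounded displacement on one unbounded set, then $G$ fixes a point of $X\cup\bd X$. This follows from compactness in the proper case, and is \cite[Proposition 1.8]{CLy} in the other.
\item[(F3)] If $G$ acts minimally with no fixed point in $X\cup\bd X$, and some horofunction is affine, then $X$ splits off a line \cite[\S1]{AB}, \cite[Proposition 4.8]{CLy}.
\end{enumerate}
Moreover, a probability measure with finite first moment on a complete separable CAT(0) space has a barycentre. Barycentres satisfy Jensen's inequality and are $1$-Lipschitz for the $L^1$ Wasserstein distance \cite[\S6]{St}.

Suppose that $\lambda=0$. Pass to a minimal invariant subspace and remove its Euclidean factor \cite[II.6.15]{BH}. The drift is still zero. So we may assume that $G$ acts minimally, that it has no fixed point in $X\cup\bd X$, and that $X$ splits off no line. Being the closed convex hull of an orbit, $X$ is separable. The measure $\bar\mu=\sum_{n\ge1}2^{-n}\mu^{*n}$ has full support and finite first moment $M$.

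Let $\mathcal T$ be the countable set of formal expressions obtained from the elements of $G$ by a binary operation $*$. An expression $t$ defines a $1$-Lipschitz map of $X$ and a probability measure $m_t$ on $G$, as follows. For $g\in G$, put $g(x)=gx$ and $m_g=\delta_g$. Let $(t*t')(x)$ be the midpoint of $t(x)$ and $t'(x)$, and let $m_{t*t'}=(m_t+m_{t'})/2$. Choose weights $w_t>0$ with
\[
\sum_{t\in\mathcal T}w_tm_t=\bar\mu .
\]
To do so, take the weights for $t\notin G$ so small that their contribution is at most $\bar\mu/2$, and give the remainder to the elements of $G$. Let $\Phi(x)$ be the barycentre of $\sum_tw_t\delta_{t(x)}$. The map $\Phi$ is $1$-Lipschitz.

\begin{lem}\label{L:fix}
The map $\Phi$ has a fixed point.
\end{lem}

\begin{proof}
Write $|x|=d(o,x)$. For $0<s<1$, the map sending $x$ to the point at fraction $s$ of $[o,\Phi(x)]$ is a strict contraction. Its fixed point $x=x_s$ satisfies $|x|\le|\Phi(x)|\le\sum_tw_t|t(x)|$. Also $|t(x)|\le|x|+\sum_gm_t(g)|g|$. Therefore $|t(x)|\ge|x|-M/w_t$ for every $t$. Taking $t=e*g$, the CAT(0) inequality gives
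\[
\tfrac14d(x,gx)^2\le\tfrac12(|x|^2+|gx|^2)-|t(x)|^2\le C_g(1+|x|).
\]
Suppose that the $x_s$ are unbounded. By convexity, each $g$ then has bounded displacement on the points of $[o,x_s]$ at distance $|x_s|^{1/2}$ from $o$. This contradicts (F2).

So the $x_s$ are bounded, and $d(x_s,\Phi(x_s))\to0$ as $s\to1$. The uniformly convex function $y\mapsto\limsup_{s\to1}d(y,x_s)^2$ does not increase under $\Phi$. Its unique minimum point is therefore fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:drift}]
Let $\nu$ be a $\check\mu$-stationary measure on the compact space of horofunctions, and put $h=\int b\,d\nu(b)$. By \eqref{E:coc}, $\sum_g\mu(g)h(gx)=h(x)+c$ for a constant $c$. Then $|nc|=|\E h(Z_no)|\le\E|Z_n|$, so $c=0$. At a fixed point $x$ of $\Phi$, convexity of $h$ gives
\[
h(x)\le\sum_tw_th(t(x))\le\sum_tw_t\sum_gm_t(g)h(gx)=\sum_g\bar\mu(g)h(gx)=h(x).
\]
Thus $h(t(x))=\sum_gm_t(g)h(gx)$ for every $t$. In particular, the value of $h$ at the midpoint of $t(x)$ and $t'(x)$ is the mean of its values at these points. The closure of $\{t(x):t\in\mathcal T\}$ is convex and invariant, hence equal to $X$. So $h$ is affine. Each horofunction is convex, so $\nu$-almost every horofunction satisfies the same countably many midpoint equalities, and is affine. This contradicts (F3).
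\end{proof}

\section{Boundary maps in buildings and symmetric spaces}\label{S:bd}

In this section, $G$ acts on a space $Y$ of kind (ii), preserving the types at infinity. We construct the boundary that replaces the usual irreducibility and proximality assumptions.

\subsection{Centres of measures}

The next lemma is a pointwise form of Furstenberg's lemma on stabilisers of measures. The induction through transversal spaces follows the treatment of amenable groups in \cite{AB,CLe}.

\begin{lem}\label{L:centre}
To each $m\in\prob(\ch(Y))$ one can attach, equivariantly, a finite non-empty set of pairs $(\sigma,p)$, where $\sigma$ is a possibly empty simplex and $p\in Y_\sigma$. The set $F(m)$ of these simplices and the number $r(m)=\max d(\pi_\sigma o,p)$ are Borel functions of $m$.
\end{lem}

\begin{proof}
We use induction on the rank, the case of a point being trivial. Consider the convex function $h=\int\sum_\zeta b_\zeta\,dm(\eta)$, where $\zeta$ runs over the vertices of $\eta$. Let $N$ be the set where $h$ attains its infimum. If $N$ is non-empty and bounded, take the pair $(\emptyset,p)$, where $p$ is its circumcentre. In the other two cases we first produce a finite non-empty set of non-empty simplices.

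If $N=\emptyset$, the boundaries of the non-empty sublevel sets intersect in a non-empty set of intrinsic radius at most $\pi/2$ \cite[Proposition 3.2]{CM}. This set has a canonical centre, the circumcentre of its set of circumcentres \cite[Proposition 1.4]{BL}. Take the simplex whose interior contains that centre.

If $N$ is unbounded, take the simplices whose interior meets $\bd N$. We check that they are finite in number. Since $h$ is constant on $N$, the map $\beta_\eta$ is affine on $N$ for $m$-almost every $\eta$. Fix such an $\eta$. Then $\beta_\eta$ has unit speed on every segment of $N$. In a building, this is because an initial piece of the segment lies in an apartment with $\eta$ at infinity. In a symmetric space, analyticity makes $\beta_\eta$ affine on the whole geodesic, and its asymptotic speed is $1$. So $\beta_\eta$ embeds $N$ isometrically as a convex subset of $\fa$, and the induced map at infinity preserves types. The preimage in $\bd N$ of an open simplex of $\bd\fa$ is Tits-connected, and is covered by open simplices of a single type. It therefore lies in one of them. This proves finiteness.

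For each simplex $\sigma$ obtained, push $m$ forward by the combinatorial projection onto the chambers containing $\sigma$. Apply the induction hypothesis in $Y_\sigma$, and take the union of the resulting sets. The construction is canonical, since a change of basepoint only adds a constant to $h$.

For measurability, choose a simplex opposite to $\sigma$ as a Borel function of $\sigma$. This identifies $Y_\sigma$ with a closed convex subset of $Y$, a cross-section of the parallel set. Each step above takes sublevel sets, boundaries or carrying simplices, or minimises a lower semicontinuous function over a compact set (the Tits angle is lower semicontinuous). These operations are Borel, because a Borel set with $\sigma$-compact sections has Borel projection \cite[18.18]{Ke}. Compare \cite{AH}.
\end{proof}

\subsection{A strongly proximal boundary}

A compact $G$-space $B$ is \emph{minimal and strongly proximal} if the orbit closure of every probability measure on $B$ contains all the Dirac masses.

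\begin{prop}\label{P:B}
Suppose that $Go$ is unbounded. There are $k\ge1$ and a compact invariant family $B$ of $k$-element sets of non-empty simplices with the following properties.
\begin{enumerate}
\item[(1)] $B$ is minimal and strongly proximal.
\item[(2)] There is $F_0\in B$ such that $\pi_\sigma(Go)$ is bounded for every $\sigma\in F_0$.
\item[(3)] There are $R>0$ and non-empty open sets $U^-,U^+\subseteq B$, with continuous enumerations $F=\{\sigma_1(F),\dots,\sigma_k(F)\}$, such that the following holds for $(F,F')\in U^-\times U^+$. For all $i,j$, the simplices $\sigma_i(F)$ and $\sigma_j(F')$ lie in the boundary of an apartment within distance $R$ of $o$, and the Tits angles between their vertices do not depend on $(F,F')$.
\end{enumerate}
\end{prop}

\begin{proof}
Every compact convex affine $G$-space contains a minimal strongly proximal subset \cite[Chapter III]{Gl}. Let $\mathcal M\subseteq\prob(\ch(Y))$ be one. Since $G$ is countable, there is an invariant dense $G_\delta$ set $\Omega\subseteq\mathcal M$ on which the restrictions of the Borel maps $F$, $\#F$ and $r$ are continuous. By minimality, $\#F$ is a constant $k$ on $\Omega$.

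The function $r$ is bounded on $\Omega\cap O$ for some non-empty open set $O$. Finitely many translates of $O$ cover $\mathcal M$, and $r(gm)\le r(m)+|g|$. So $r$ is bounded on $\Omega$. If $(\sigma,p)$ is attached to $m\in\Omega$, then $d(\pi_\sigma(go),p)\le r(g^{-1}m)$. Hence $\pi_\sigma(Go)$ is bounded, and in particular $\sigma\ne\emptyset$.

Let $B$ be the closure of $F(\Omega)$ among the sets of at most $k$ simplices, with the Hausdorff topology. Then (2) holds. Let $\Gamma\subseteq\mathcal M\times B$ be the closure of the graph of $F|_\Omega$. Its fibre over $m\in\Omega$ is the single point $(m,F(m))$. Lift a probability measure on $B$ to $\Gamma$, and translate it so that its projection to $\mathcal M$ tends to $\delta_m$. Its projection to $B$ then tends to $\delta_{F(m)}$. This proves (1). The sets with fewer than $k$ elements form a proper closed invariant subset of $B$, which is therefore empty.

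Finally, choose a non-empty open set $U\subseteq B$ with a continuous enumeration. For each integer $R$ and each of the finitely many possible arrays of angles, the pairs admitting apartments as in (3) form a closed subset of $U\times U$. These subsets cover $U\times U$. By Baire's theorem, one of them has non-empty interior.
\end{proof}

\subsection{Comparing Busemann functions}

We now extend \eqref{E:transv} to points that need not share a chamber with $\sigma$.

\begin{lem}\label{L:pair}
Let $\sigma\neq\emptyset$ be a simplex such that $\pi_\sigma(Go)$ has diameter at most $D$. Let $\zeta\in\bd Y$ and $y_0,y_1\in Go$. Suppose that each $y_i$ is within distance $R$ of an apartment $A_i$ having $\zeta$ and $\sigma$ at infinity. Then
\[
|b_\zeta^\sigma(y_1)-b_\zeta^\sigma(y_0)|\le C(D+R),
\]
where $C$ depends only on $Y$.
\end{lem}

\begin{proof}
Choose $z_i\in A_i$ within distance $R$ of $y_i$. For $v\in CA_0$, with the sum taken in $A_0$,
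\[
b_v(z_1)-b_v(z_0)=\lim_{t\to\infty}\frac{d(z_1,z_0+tv)^2-t^2|v|^2}{2t}.
\]
By the CAT(0) inequality, this is a convex function of $v\in CA_0$. Exchanging the indices shows that the left-hand side is concave on $CA_1$. It is positively homogeneous, so it is additive on the convex cone $CA_0\cap CA_1$. Since $c(\cdot,\sigma)$ is linear on $CA_0$, the function $L(v)=b_v^\sigma(z_1)-b_v^\sigma(z_0)$ is additive on that cone too.

Let $w$ be the sum of the vertices of $\sigma$, so that $L(w)=0$. There is $t_0>0$, depending only on $Y$, such that $w+t_0\zeta$ lies in the cone over a chamber containing $\sigma$. By \eqref{E:transv},
\[
t_0|L(\zeta)|=|L(w+t_0\zeta)|\le|w+t_0\zeta|\,(D+2R).
\]
The Lipschitz constant of $b_\zeta^\sigma$ is bounded in terms of $Y$, so we may replace $z_i$ by $y_i$.
\end{proof}

\section{Central limit theorem}\label{S:clt}

In this section $\mu$ has finite second moment.

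\subsection{General strategy}

Like \cite{BQl,BQh,LB}, we prove a limit theorem for a Busemann cocycle and then compare it with the distance. The difference is that we control only one well-chosen orbit of cocycles, and these need not stay at bounded distance from $|Z_n|$. The control takes the following form.

\begin{Def}
Let $f$ be a map from $G$ to a Euclidean space with $|f(gh)-f(g)|\le|h|$, and put $u_n(g)=\E f(gZ_n)-f(g)$. We call $f$ \emph{tame} if there is a vector $v$ such that $\sup_g|u_n(g)-nv|=O(\log n)$. A $1$-Lipschitz map $\beta$ on $X$ is tame if $g\mapsto\beta(go)$ is tame.
\end{Def}

For real $f$, it is enough that $\sup u_n-\inf u_n=O(\log n)$. Indeed, $\sup u_n$ is subadditive and $\inf u_n$ is superadditive, so their common slope $v$ satisfies $\inf u_n\le nv\le\sup u_n$.

We shall find a tame map on each factor, apply the invariance principle below, and recover the distance from the whole path by a shortening argument.

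\begin{thm}[Peligrad--Utev \cite{PU}]\label{T:PU}
Let $S_n$ be the partial sums of a centred, square-integrable, ergodic stationary sequence, adapted to a stationary filtration $(\mathcal F_n)$. If $\sum_nn^{-3/2}\|\E(S_n\mid\mathcal F_0)\|_2<\infty$, then $(S_{\lfloor nt\rfloor}/\sqrt n)_{t\in[0,1]}$ converges in law to a possibly degenerate Brownian motion.
\end{thm}

The vector-valued case follows by applying the scalar case to linear forms. We first show that tameness can be checked on a subgroup of finite index.

\begin{lem}\label{L:index}
Let $H<G$ have finite index, and let $\mu_H$ be the law of the walk at its first return to $H$. If $|f(gh)-f(g)|\le|h|$ and $f|_H$ is tame for $\mu_H$, then $f$ is tame for $\mu$.
\end{lem}

\begin{proof}
Hitting times of $H$ have uniform exponential tails. In particular, $\mu_H$ is admissible on $H$ and has finite second moment. Let $P$ be its Markov operator, $v$ the slope of $f|_H$, and $\psi=\frac1n\sum_{k<n}(P^kf-kv)$. Uniformly on $H$,
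\[
\psi=f+O(\log n),\qquad P\psi-\psi-v=\tfrac1n(P^nf-f-nv)=O(n^{-1}\log n).
\]
Let $\tau_0<\tau_1<\cdots$ be the times at which $gZ_t\in H$. Let $N\le n$ be the first index with $\tau_N\ge n$, and let $\bar\tau$ be the mean return time. Optional stopping gives
\[
\E f(gZ_{\tau_N})-\E f(gZ_{\tau_0})=v\,\E N+O(\log n),\qquad \E\tau_N-\E\tau_0=\bar\tau\,\E N.
\]
Both $\E\tau_0$ and $\E(\tau_N-n)$ are uniformly bounded. By Wald's identity, replacing $\tau_0$ by $0$ and $\tau_N$ by $n$ costs $O(1)$. Hence $u_n(g)=nv/\bar\tau+O(\log n)$.
\end{proof}

\subsection{Estimates on the Busemann cocycle}

Call a subset $U$ of a $G$-set \emph{large} if for every $\varepsilon>0$ there is a finitely supported probability measure $\alpha$ on $G$ such that $\alpha\{s:sx\in U\}\ge1-\varepsilon$ for all $x$. The next proof uses a decomposition of $\mu^{*N}$ as in Gou\"ezel's work \cite{Go}, with a majority argument in place of pivots.

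\begin{lem}\label{L:maj}
Let $U^-$ and $U^+$ be large. There are $C,c>0$ such that, for all points $x_1,x_2,y_1,y_2$ and all $t$, with probability at least $1-Ce^{-ct}$ there is $k\le t$ with
\[
Z_k^{-1}x_l\in U^-\quad\text{and}\quad Z_k^{-1}Z_ty_l\in U^+\qquad(l=1,2).
\]
Moreover, $\Prb(Z_ty_1\in U^+)\ge c$ for $t\ge C$.
\end{lem}

\begin{proof}
In the definition of a large set we may take $\alpha$ supported in the support of a single $\mu^{*N}$. To see this, fix $q\geq1$ with $\mu^{*q}(e)>0$, and for each $s$ choose $n(s)$ with $\mu^{*n(s)}(s)>0$. Condition $\alpha$ on the most likely residue of $n(s)$ modulo $q$. This multiplies $\varepsilon$ by at most $q$. The last assertion follows by conditioning on the increments after time $N$.

We can therefore write $\mu^{*N}=p\,\alpha^-*\alpha^++(1-p)\alpha'$ for some $N$ and $p>0$, where for all $x$
\[
\alpha^-\{s:s^{-1}x\notin U^-\}\le\tfrac1{32},\qquad\alpha^+\{s:sx\notin U^+\}\le\tfrac1{32}.
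\]
Cut the walk into blocks of length $N$. Independently with probability $p$, a block is \emph{special}: it is a product $s^-s^+$ of independent elements of laws $\alpha^\pm$. Condition on the positions of the $M$ special blocks and on all the other increments.

Consider the $M$ times $k$ that separate an $s^-$ from its $s^+$. At each of them, the condition on $x_1,x_2$ fails with probability at most $1/16$, given the earlier increments. So it fails at $M/2$ or more of these times with probability at most $2^M16^{-M/2}=2^{-M}$. Reading the increments backwards gives the same bound for the condition on $y_1,y_2$. Outside these two events, some time satisfies both conditions. Finally, $\E\,2^{1-M}=2(1-p/2)^{\lfloor t/N\rfloor}$.
\end{proof}

Below we take $t=\lceil C'\log n\rceil$, with $C'$ so large that the exceptional probability is $O(n^{-2})$. Since $\E|Z_n|^2=O(n^2)$, the Cauchy--Schwarz inequality gives
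\begin{equation}\label{E:CS}
\E(|Z_n|\mathbf 1_E)=O(1)\quad\text{whenever }\Prb(E)=O(n^{-2}).
\end{equation}

The next proposition is the main step. Comparing the cocycle with one that depends on the future is the idea of Benoist and Quint. Here the two boundary points need not be opposite, and their relative position is random.

\begin{prop}\label{P:tame}
Let $G$ act on a space $Y$ of kind (ii), preserving the types at infinity. Then $\beta_\eta$ is tame for some $\eta\in\ch(Y)$.
\end{prop}

\begin{proof}
We may assume that $Go$ is unbounded. Take $B$, $F_0$ and $U^\pm$ from Proposition~\ref{P:B}. Every non-empty open set $U\subseteq B$ is large. Indeed, let $0\le\chi\le\mathbf 1_U$ be continuous with maximum $1$. Then $\sup_s\int\chi(sF)\,d\theta(F)=1$ for every $\theta\in\prob(B)$. By the minimax theorem, some convex combination of the functions $\chi(s\,\cdot)$ exceeds $1-\varepsilon$ everywhere.

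Let $\hat B$ be a minimal closed invariant subset of $\{(F,\sigma):F\in B,\ \sigma\in F\}$. It surjects onto $B$, so it contains a point $(F_0,\sigma_0)$. For some $i$, the open subset $\hat U=\hat B\cap\{(F,\sigma_i(F)):F\in U^-\}$ is non-empty. Let $\eta$ be a chamber containing $\sigma_0$. By \eqref{E:transv}, it suffices to prove that the Busemann function of each vertex of $\sigma_0$ is tame.

Fix the type of such a vertex. For $x=(F,\sigma)\in\hat B$, let $\zeta(x)$ be the vertex of $\sigma$ of that type. Fix a large $n$, put $u(x)=\E\,b_{\zeta(x)}(Z_no)$, and let $u^+$ and $u^-$ be the maximum and the minimum of $u$ on $\hat B$. We must show that $u^+-u^-=O(t)$.

\emph{Step 1: near-extremal points in $\hat U$.}
Let $\mathcal F_j=\sigma(\omega_1,\dots,\omega_j)$ and $m=\E|\omega_1|$. For $j\le n$, \eqref{E:coc} gives
\begin{equation}\label{E:harm}
\big|\E(b_{\zeta(x)}(Z_no)\mid\mathcal F_j)-u(Z_j^{-1}x)\big|\le|Z_j|+mj,
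\qquad|u(x)-\E u(Z_j^{-1}x)|\le2mj.
\end{equation}
If $u(x)=u^+$, it follows that $\mu^{*j}(s)\,(u^+-u(s^{-1}x))\le2mj$. Finitely many translates of $\hat U$ cover $\hat B$. So there is $x_1\in\hat U$ with $u(x_1)=u^+-O(1)$. Likewise there is $x_2\in\hat U$ with $u(x_2)=u^-+O(1)$.

By \eqref{E:harm}, the non-negative variables $u^+-u(Z_t^{-1}x_1)$ and $u(Z_t^{-1}x_2)-u^-$ have mean $O(t)$. Write $\zeta_l=\zeta(x_l)$, let $F_l\in U^-$ be the first coordinate of $x_l$, and put $\Delta=b_{\zeta_1}(Z_no)-b_{\zeta_2}(Z_no)$. We obtain
\begin{equation}\label{E:osc}
\E\,\big|\E(\Delta\mid\mathcal F_t)-(u^+-u^-)\big|=O(t).
\end{equation}

\emph{Step 2: an event on which $\Delta$ is small.}
Let $A$ be the event that $c(\zeta_1,\sigma)=c(\zeta_2,\sigma)$ for all $\sigma\in Z_nF_0$. By Proposition~\ref{P:B}(3), it contains $\{Z_nF_0\in U^+\}$. So $\Prb(A)\ge c$.

Call $k$ \emph{good} if $Z_k^{-1}F_1,Z_k^{-1}F_2\in U^-$ and $Z_k^{-1}Z_nF_0\in U^+$. Apply Lemma~\ref{L:maj} to the first $t$ increments and to the last $t$ increments, each time conditioning on the others. With probability $1-O(n^{-2})$ there are good times $k_1\le t$ and $k_2\ge n-t$.

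Pick $\sigma\in Z_nF_0$. By Proposition~\ref{P:B}(2) and equivariance, the diameter of $\pi_\sigma(Go)$ is uniformly bounded. Lemma~\ref{L:pair} then shows that $b^\sigma_{\zeta_1}$ and $b^\sigma_{\zeta_2}$ change by $O(1)$ between $Z_{k_1}o$ and $Z_{k_2}o$. On $A$, the difference of these two functions is $b_{\zeta_1}-b_{\zeta_2}$. So on $A$, when the good times exist,
\[
|\Delta|\le O(1)+2\sum_{j\le t}|\omega_j|+2\sum_{n-t<j\le n}|\omega_j|.
\]
Together with \eqref{E:CS}, this gives $\E(|\Delta|\mathbf 1_A)=O(t)$.

\emph{Step 3: the event is essentially decided by time $t$.}
Define $Z'_n$ and $A'$ by resampling the increments after time $t$. By Lemma~\ref{L:maj}, with probability $1-O(n^{-2})$ some $k\le t$ is good for both walks. By Proposition~\ref{P:B}(3), the vectors $c(Z_k^{-1}\zeta_l,\sigma_j(F'))$ do not depend on $F'\in U^+$. So in that case $A$ occurs if and only if $A'$ does. Step~2 and \eqref{E:CS} give $\E(\Delta\mathbf 1_{A'})=O(t)$.

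On the other hand, $\Delta$ and $A'$ are independent given $\mathcal F_t$. By \eqref{E:osc},
\[
\E(\Delta\mathbf 1_{A'})=\Prb(A)(u^+-u^-)+O(t).
\]
Since $\Prb(A)\ge c$, we conclude that $u^+-u^-=O(t)$.
\end{proof}

For factors of kind (iii), stronger estimates are known \cite{Choi}. We include a short proof of what we need.

\begin{lem}\label{L:contr}
If $G$ contains two independent contracting isometries, then $d(o,\cdot)$ is tame.
\end{lem}

\begin{proof}
Call them $\gamma_1,\gamma_2$. Let $\ell$ be an axis of $\gamma_1$ and $\pi:X\to\ell\cong\R$ the projection. We may assume that $o$ is the origin of $\ell$. There is $C$ such that, if $|\pi(x)-\pi(y)|\ge C$, then $[x,y]$ passes within $C$ of every point of $[\pi(x),\pi(y)]$ \cite[\S3]{BF}.

The same property for $\gamma_2$ shows that a non-trivial power of $\gamma_2$ has bounded displacement on a ray only if the ray stays near its axis. So no such power fixes an end of $\ell$. For any $M$ we can therefore find powers $h_1,\dots,h_M$ of $\gamma_2$ such that the lines $h_i^{-1}\ell$ have pairwise distinct ends. If $|\pi(h_iy)|$ is large, then $y$ is close to an end of $h_i^{-1}\ell$ in the cone topology. So there is $R$ such that each $y$ satisfies $|\pi(h_iy)|>R$ for at most one $i$. The uniform measures on $\{\gamma_1^{\pm N}h_i\}_{i}$, for large $N$, show that the sets $U^\pm=\{\pm\pi\ge C\}$ are large.

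By Lemma~\ref{L:maj}, with probability $1-O(n^{-2})$ the segment $[x,Z_no]$ passes within $C$ of some $Z_ko$ with $k\le t$. Using \eqref{E:CS}, we get $\E\,d(x,Z_no)-d(x,o)=\E|Z_n|+O(t)$, uniformly in $x$. Take $x=g^{-1}o$.
\end{proof}

\subsection{Geometric estimates}

Let $Y$ be of kind (ii), let $\eta$ be any chamber, and write $\beta=\beta_\eta$. The next lemma bounds the distance between the ends of a path whose image under $\beta$ is almost straight.

\begin{lem}\label{L:taut}
There are $\kappa,C>0$, depending only on $Y$, with the following property. Let $y_0=o,y_1,\dots,y_n\in Y$ and $h,s>0$ satisfy, for all $k$,
\[
d(y_{k-1},y_k)\le\kappa h,\qquad\big|\beta(y_k)-\tfrac kn\beta(y_n)\big|\le H_k:=h+s\min(k,n-k).
\]
Then $d(o,y_n)\le\big(|\beta(y_n)|^2+Cn^2s^2\big)^{1/2}+Ch+Cne^{-\kappa h}$.
\end{lem}

\begin{proof}
Take $\kappa\le1$ with $\kappa(2C_Y+1)\le c_Y$, and put $D=\kappa h$. We claim that if $d(y,y')\le D$ and $a,a'\in2h\rho+\fa^+$, then
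\begin{equation}\label{E:flat}
d(y+a,y'+a')\le|\beta(y'+a')-\beta(y+a)|+C_Ye^{-\kappa h}.
\end{equation}
Put $\delta=\beta(y')-\beta(y)$, so that $|\delta|\le D$ and $D\rho+\delta\in\fa^+$. The points $y+(D\rho+\delta)$ and $y'+D\rho$ have the same image under $\beta$, and are at distance at most $2D$. Add $a'-D\rho\in h\rho+\fa^+$ to both. By \eqref{E:sect}, the points $y+(a'+\delta)$ and $y'+a'$ are within $C_Ye^{-\kappa h}$. The first is at distance $|a'+\delta-a|$ from $y+a$. This proves \eqref{E:flat}.

Now put $a_k=\frac kn\beta(y_n)-\beta(y_k)+(H_k+2h)\rho$, which lies in $2h\rho+\fa^+$, and put $z_k=y_k+a_k$. Then $d(y_0,z_0)=d(y_n,z_n)=3h|\rho|$, and
\[
\beta(z_k)-\beta(z_{k-1})=\tfrac1n\beta(y_n)+(H_k-H_{k-1})\rho.
\]
The numbers $H_k-H_{k-1}$ sum to zero and are at most $s$ in absolute value. By Cauchy--Schwarz, the norms of these $n$ vectors sum to at most $(|\beta(y_n)|^2+n^2s^2|\rho|^2)^{1/2}$. Summing \eqref{E:flat} along the path $(z_k)$ gives the lemma.
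\end{proof}

\subsection{Proof of the central limit theorem}

\begin{proof}[Proof of Theorem~\ref{T:clt}]
Let $H<G$ be a subgroup of finite index that preserves each factor, and preserves the types at infinity in the factors of kind (ii). Let $d_i$ denote the distance in $X_i$.

\emph{A tame map.}
On a factor of kind (ii), take the map $\beta_\eta$ given by Proposition~\ref{P:tame} for $(H,\mu_H)$. On a factor of kind (iii), take $d_i(o,\cdot)$. On a Euclidean factor, take $x\mapsto x-o$. This last map is also tame for $\mu_H$. Indeed, let $Q$ be the mean linear part of a step and $w$ its mean translation. Then $u_n(g)$ is the image of $\sum_{k<n}Q^kw$ under the linear part of $g$. By strict convexity of the norm, $1-Q$ is invertible on the orthogonal complement of the $H$-invariant vectors. So $u_n(g)=nw_0+O(1)$, where $w_0$ is the invariant part of $w$.

By Lemma~\ref{L:index}, the product $\beta^0$ of these maps is tame for $\mu$. Let $v$ be its slope. Let $\mathcal B$ be the closure of $G\beta^0$ for pointwise convergence on $Go$. This space is compact and metrisable. By dominated convergence,
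\begin{equation}\label{E:unif}
\sup_{\beta\in\mathcal B}|\E\beta(Z_no)-nv|=O(\log n).
\end{equation}
Up to an orthogonal transformation, each $\beta\in\mathcal B$ is a product of $1$-Lipschitz maps $\beta_i$ on the factors. These are isometries in kind (i), maps $\beta_\eta$ in kind (ii), and horofunctions in kind (iii).

Choose $\beta$ independently of the walk, according to an ergodic $\check\mu$-stationary measure on $\mathcal B$. By \eqref{E:coc}, $\beta(Z_no)=\sum_{k\le n}(Z_{k-1}^{-1}\beta)(\omega_ko)$ has ergodic stationary increments. By \eqref{E:unif} and Theorem~\ref{T:PU}, the rescaled path $(\beta(Z_ko)-kv)/\sqrt n$, $k\le n$, converges in law to a Brownian motion.

\emph{Comparison with the distance.}
Fix $\varepsilon>0$. We claim that there is $K$ such that, for large $n$ and with probability at least $1-\varepsilon$, every factor satisfies
\begin{equation}\label{E:comp}
d_i(o,Z_no)\le\big(|\beta_i(Z_no)|^2+Kn\big)^{1/2}+\varepsilon\sqrt n.
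\end{equation}
This is trivial in kind (i).

In kind (ii), apply Lemma~\ref{L:taut} with $h=\varepsilon'\sqrt n$ and $s=K'/\sqrt n$, where $\varepsilon'$ is small. The first hypothesis holds with probability tending to $1$, because $\mu$ has finite second moment. The rescaled deviations in the second hypothesis converge to a Brownian bridge, which is continuous and vanishes at both ends. So that hypothesis holds with high probability once $K'$ is large.

In kind (iii), tameness gives $\E\,d_i(o,Z_no)=n\lambda_i+O(\log n)$ for some $\lambda_i$. If $G$ maps $X_j$ to $X_i$, some translate of $d_j(o,\cdot)$ is a $1$-Lipschitz function on $X_i$ with slope $\lambda_j$. Hence $\lambda_j\le\lambda_i$, and equality holds by symmetry. By \eqref{E:unif}, the non-negative variable $d_i(o,Z_no)-\beta_i(Z_no)$ has mean $O(\log n)$. Markov's inequality gives \eqref{E:comp}.

On the event \eqref{E:comp},
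\[
|\beta(Z_no)|\le|Z_n|\le\big(|\beta(Z_no)|^2+rKn\big)^{1/2}+r\varepsilon\sqrt n.
\]
Thus $\lambda=|v|$. If $v=0$, then $|Z_n|/\sqrt n$ is tight. If $v\ne0$, then, since $\varepsilon$ is arbitrary,
\[
\frac{|Z_n|-n\lambda}{\sqrt n}-\Big\langle\frac{\beta(Z_no)-nv}{\sqrt n},\frac v{|v|}\Big\rangle\longrightarrow0\quad\text{in probability}.
\]
This proves convergence to a centred Gaussian.

\emph{Non-degeneracy.}
As in \cite{MS}, we use returns to the identity. Write $\mu^{*q}=p\delta_e+(1-p)\mu'$ with $0<p<1$. The law of $Z_{qn}$ is a mixture of the measures $\mu'^{*j}$ with binomial weights. Put $n'=n+\lfloor\sqrt n\rfloor$. By the local limit theorem for binomial laws, the total variation distance between the laws of $Z_{qn}$ and $Z_{qn'}$ stays bounded away from $1$. If the variance were zero, $|Z_{qn}|$ and $|Z_{qn'}|$ would concentrate within $o(\sqrt n)$ of $qn\lambda$ and $qn'\lambda$ respectively. As $\lambda>0$, that distance would tend to $1$, a contradiction.
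\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Part (a) follows from Theorems~\ref{T:drift} and~\ref{T:clt}. For (b) we use \cite[Propositions 2.6 and 3.5, Theorem 6.3]{CS}. The essential core of $X$ is an invariant convex subspace. It is a product of irreducible cube complexes permuted by $G$, and the stabiliser of each factor contains a contracting isometry of that factor. As there is no finite orbit at infinity, B.~H.~Neumann's lemma gives an independent conjugate of this isometry. So all factors are of kind (iii). In particular the action on the core preserves no flat, and both theorems apply.
\end{proof}

\section{A counterexample}\label{S:ex}

In this section we prove Theorem~\ref{T:ex}. Our space is built on the set of segments of a tree. Long geodesics in it pass through long segments, and there we let the metric depend on rare patterns in the corresponding word. We use the following criterion.

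\begin{thm}[Ballmann--Buyalo \cite{BBu}; see also {\cite[\S2]{BB}}]\label{T:BB}
A locally finite two-dimensional complex with a piecewise smooth Riemannian metric is locally CAT(0) if the following conditions hold.
\begin{enumerate}
\item[(1)] The faces have non-positive Gauss curvature.
\item[(2)] Along each edge, the geodesic curvatures with respect to any two adjacent faces have non-positive sum. The curvature is counted positively where the face is convex.
\item[(3)] Every embedded loop in the link of a vertex has length at least $2\pi$.
\end{enumerate}
\end{thm}

\subsection{A model half-plane}

Fix a smooth function $\varphi:[0,\infty)\to[0,1]$ with $\varphi(0)=1$, $\varphi''>0$ on $[0,1)$, and $\varphi=0$ on $[1,\infty)$. Put $\varepsilon_j=2^{-j-1}$ and $R_0=1$. The integers $R_j\ge100R_{j-1}$ will be chosen later, with $R_1\ge|\varphi'(0)|$. On the half-plane $\{(x,r):r\ge0\}$, consider
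\[
g_0=f(r)^2dx^2+q(r)^2dr^2,\qquad q(r)=\sum_{j\ge1}\varepsilon_j\varphi(r/R_j),\qquad f=1+q^2/4.
\]
Then $0<q\le1/2$, $q'<0<q''$, $q\to0$ and $\int_0^\infty q=\infty$. The Gauss curvature is $-q''/(2fq)<0$.

The point $(x,r)$ represents the interval $[x-r,x+r]$. The \emph{walls} are the lines on which $x-r$ or $x+r$ is constant. They make an angle $\alpha$ with the horizontal, where $\tan\alpha=q/f\le1/2$. So $\alpha<\pi/6$. Put $c=f\cos\alpha$. Then
\[
c^{-2}=\frac{f^2+4f-4}{f^4},
\]
which is an increasing function of $f\in[1,17/16]$, with derivative $2f^{-5}(8-6f-f^2)>0$. Hence $c'(r)>0$ and $c<1$. The geodesic curvature of a wall with respect to the region below it is $c'/(fq)$. So this region is strictly convex along the wall.

Let $\gamma_j$ be the geodesic that is horizontal at $(0,R_j/2)$, followed in both directions until it reaches the level $r=R_{j-1}$. Let $(\pm A_j,R_{j-1})$ be its endpoints and $\Lambda_j$ its length. Put $C_0=(8/|\varphi'(1/2)|)^{1/2}$.

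\begin{lem}\label{L:gamma}
Along $\gamma_j$ we have $r\le R_j/2$ and $|dr/dx|\le1$. Moreover $R_j/3\le A_j\le C_0R_j$.
\end{lem}

\begin{proof}
Let $f_*,q_*$ be the values of $f,q$ at $R_j/2$. By Clairaut's relation, the geodesic descends on both sides, with
\[
\Big|\frac{dx}{dr}\Big|=\frac{qf_*}{f\sqrt{f^2-f_*^2}}.
\]
This is at least $1$ because $f_*>c$. Hence $A_j\ge R_j/2-R_{j-1}$. For $R_{j-1}\le r\le R_j/2$ we have
\[
q\le2\varepsilon_j,\qquad q-q_*\ge\varepsilon_j|\varphi'(1/2)|\,(1/2-r/R_j),\qquad f^2-f_*^2\ge q(q-q_*)/2.
\]
So $|dx/dr|\le2|\varphi'(1/2)|^{-1/2}(1/2-r/R_j)^{-1/2}$. Integration gives $A_j\le C_0R_j$.
\end{proof}

Fix a smooth function $\psi:\R^2\to[0,1]$ that is even in the first variable, supported in $[-\frac1{50},\frac1{50}]^2$, and equal to $1$ on $[-\frac1{100},\frac1{100}]^2$. Put
\[
\psi_{j,m}(x,r)=\psi\big((x-m)/R_j,\ r/R_j-1/2\big).
\]

\begin{lem}\label{L:delta}
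There are $\delta_j\in(0,1/2]$, independent of the sequence $(R_i)$, with the following property. For $u=\delta_j\psi_{j,m}$, the metric $e^{-2u}g_0$ has negative curvature, the regions below the walls are convex along the walls, and $e^{-u}f>1$.
\end{lem}

\begin{proof}
Use the coordinates $((x-m)/R_j,\,y=r/R_j)$. For $y\in[0.4,0.6]$, the metric $R_j^{-2}g_0$ has the same form as $g_0$, with $q$ replaced by $\varepsilon_j\varphi(y)+\sum_{i>j}\varepsilon_i\varphi(\tau_iy)$, where $\tau_i=R_j/R_i$. Let the $\tau_i$ range over $[0,1]$. The resulting metrics form a compact family in the $C^2$ topology, and each satisfies the three conditions strictly. These conditions are open.
\end{proof}

\subsection{Construction of the space}

Let $T$ be the Cayley tree of $F_2=\langle\mathsf a,\mathsf b\rangle$. We parametrise its lines by $\R$, with vertices at the integers. Put $\theta=1/(4C_0+6)$, and let $k_j$ be the integer such that $p_j=\frac23\,9^{-k_j}$ satisfies
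\[
\theta/9<p_jR_j\le\theta.
\]
Put $D_j=(1-e^{-\delta_j})R_j/100$. Since $a_n=o(n)$ and $\delta_j$ is already fixed, we can choose the $R_j$ inductively so large that $k_j+1\le R_j/10$ and
\begin{equation}\label{E:R}
D_j\ge j\Big(R_{j-1}+\sqrt{R_j}+\max_{n\le4C_0R_j}a_n\Big).
\end{equation}

A vertex $m$ of a line $\ell$ is a \emph{$j$-candidate} if the word of length $2k_j+2$ centred at $m$ is $\mathsf b^{\pm1}\mathsf a^{\pm2k_j}\mathsf b^{\pm1}$, with any signs. It is a \emph{$j$-marker} if, in addition, no other $j$-candidate of $\ell$ lies within distance $R_j/10$. Put
\[
g_\ell=e^{-2u_\ell}g_0,\qquad u_\ell=\sum_j\ \sum_{m\text{ a $j$-marker of }\ell}\delta_j\psi_{j,m}.
\]
The terms have disjoint supports, so $g_\ell$ satisfies the conclusions of Lemma~\ref{L:delta}. The definition is compatible with translations and reversal of the parametrisation.

Whether $m$ is a $j$-marker depends only on the part of $\ell$ within $R_j/5$ of $m$. That part is contained in $[x-r,x+r]$ whenever $(x,r)$ is within $2$, in each coordinate, of the support of $\psi_{j,m}$. Therefore:
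\begin{equation}\label{E:local}
\text{if $\ell=\ell'$ on $[x-r,x+r]$, then $g_\ell=g_{\ell'}$ near $(x,r)$.}
\end{equation}

Let $S$ be the space of unordered pairs of points of $T$. It has one square for each pair of distinct edges and one triangle for each edge. A line $\ell$ gives a half-plane $H_\ell\subseteq S$, through $(x,r)\mapsto\{\ell(x-r),\ell(x+r)\}$. The edges of $H_\ell$ lie on walls or on the diagonal $r=0$. By \eqref{E:local}, the metrics $g_\ell$ define an $F_2$-invariant piecewise smooth metric on $S$.

Let $X$ be obtained by attaching $T\times[0,\infty)$ to the diagonal of $S$, with the metric $f(0)^2e^{2z}dx^2+dz^2$. This part serves only to make $X$ geodesically complete. Put $o=\{e,e\}$.

\begin{prop}\label{P:X}
The space $X$ is proper, CAT(0) and geodesically complete. A geodesic of $g_\ell$ contained in $\{r>0\}$ is a geodesic of $X$.
\end{prop}

\begin{proof}
Let $\mathrm{mid}:X\to T$ be the midpoint map on $S$ and the projection on $T\times[0,\infty)$. It is equivariant and $1$-Lipschitz. The functions $\int_0^rq$ and $z$, each extended by zero, are Lipschitz. So bounded sets are relatively compact. Also $X$ is contractible, because $T$ is.

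We check the conditions of Theorem~\ref{T:BB}. Condition (1) is clear. An edge on a wall has one face below it and three above it. Its curvature is some $\varkappa\ge0$ for the first face and $-\varkappa$ for the other three. A diagonal edge has curvature $|q'(0)|/2f(0)\le1$ on one side and $-1$ on the other. The vertical edges of $T\times[0,\infty)$ are geodesic. This gives (2).

The link of a vertex $\{v,w\}$ with $v\ne w$ is the complete bipartite graph on the directions $v_0,\dots,v_3$ at $v$ and $w_0,\dots,w_3$ at $w$. Let $v_0$ and $w_0$ point into $[v,w]$. The edges $v_0w_i$ and $w_0v_i$, for $i\ge1$, have length $2\alpha$ and form two disjoint stars. All other edges have length $\pi-2\alpha>2\pi/3$ and join one star to the other. So an embedded loop contains either at least four long edges, or two long edges and at least two short ones. Its length is at least $2\pi$.

The link of $\{v,v\}$ is a complete graph on four vertices, with edges of length $\pi-2\alpha$, together with one more vertex joined to each of the four by a path of length $\alpha+\pi/2$. Again embedded loops have length at least $2\pi$. This gives (3), so $X$ is CAT(0).

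If a segment $[y,p]$ cannot be extended beyond $p$, then $X\setminus\{p\}$ is star-shaped about $y$, and the local homology at $p$ vanishes. But the link of every point contains a cycle. So $X$ is geodesically complete.

Finally, near a point of $H_\ell$ with $r>0$, fold the outward directions at both ends of the segment onto $\ell$. By \eqref{E:local}, this is a local retraction onto $H_\ell$ that does not increase lengths. So a geodesic of $g_\ell$ in $\{r>0\}$ is a local geodesic of $X$, hence a geodesic.
\end{proof}

\begin{prop}
The action of $F_2$ on $X$ is free, proper and non-elementary, with no finite orbit at infinity. The simple random walk has drift $1/2$.
\end{prop}

\begin{proof}
The map $\mathrm{mid}$ shows that the action is free and proper. As $F_2$ is not virtually abelian, it preserves no flat.

Suppose that a subgroup $H$ of finite index fixes a point at infinity, and let $y_n$ tend to that point along a ray. Each $h\in H$ has bounded displacement on $(y_n)$. Since $H$ contains two elements whose axes in $T$ have no common end, $\mathrm{mid}(y_n)$ is bounded. So $z(y_n)\to\infty$ or $r(y_n)\to\infty$ along a subsequence.

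In the first case, paths of bounded length from $y_n$ project to paths in $T$ whose length tends to $0$. This is impossible, because non-trivial elements move every point of $T$ by at least $1$. In the second case, we may assume that the pair $y_n$ converges to a pair of ends of $T$. Along paths of bounded length from $y_n$, the midpoint stays bounded and $r\to\infty$ uniformly. So both points of the pair eventually avoid any given ball, and $hy_n$ has the same limit as $y_n$. Then $H$ preserves a pair of ends, which is absurd.

Let $\|g\|$ be the word length. For every $r$ we have $\|g\|\le|g|\le2r+f(r)\|g\|$, by going up to level $r$ in a half-plane. Hence $|g|/\|g\|\to1$, and the drift is $1/2$.
\end{proof}

\subsection{Fluctuations of the random walk}

\begin{proof}[Proof of Theorem~\ref{T:ex}]
Put $n=n_j=\lfloor4A_j\rfloor$ and $l=\|Z_n\|$. Then $\E|l-2A_j|=O(\sqrt{R_j})$. Given $l$, the reduced word $Z_n$ is uniform. Extend the segment $[e,Z_n]$ to a line $\ell$ by random non-backtracking steps, and parametrise it with $e$ at $-\lfloor l/2\rfloor$. The labels of $\ell$ form the stationary non-backtracking Markov chain.

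Let $y_\pm=(\pm A_j,R_{j-1})\in H_\ell$. Joining these points to $o$ and $Z_no$ by vertical and horizontal paths, and using \eqref{E:R}, we get
\begin{equation}\label{E:ends}
\E\,\big||Z_n|-d(y_-,y_+)\big|=O\big(R_{j-1}+\sqrt{R_j}\big)=o(D_j).
\end{equation}

A given vertex is a $j$-candidate with probability $\frac12\cdot\frac23\cdot3^{1-2k_j}\cdot\frac23=p_j$. The words around two candidates share at most one edge. So two given vertices are both candidates with probability at most $2p_j^2$. Hence a given vertex is a $j$-marker with probability at least $p_j(1-2p_jR_j/5)\ge p_j/2$.

Let $E_0$ be the event that there is no $j$-candidate $m$ with $|m|\le(C_0+1)R_j$. Then $\Prb(E_0)\ge1-(2C_0+3)R_jp_j\ge1/2$. The perturbations of index $i\ne j$ avoid the band $R_{j-1}\le r\le R_j/2$. So on $E_0$ we have $g_\ell=g_0$ near $\gamma_j$, and Proposition~\ref{P:X} gives
\[
d(y_-,y_+)=\Lambda_j .
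\]

Let $E_1$ be the event that there is a $j$-marker $m$ with $|m|\le R_j/200$. There is at most one such marker, so $\Prb(E_1)\ge p_jR_j/400\ge\theta/3600$. On $E_1$, Lemma~\ref{L:gamma} shows that $u_\ell=\delta_j$ on the part of $\gamma_j$ where $|x|\le R_j/200$. That part has $g_0$-length at least $R_j/100$, and $u_\ell\ge0$ everywhere. So on $E_1$,
\[
d(y_-,y_+)\le\Lambda_j-D_j .
\]

Suppose that $(|Z_n|-m_n)/s_n$ is tight. The events $E_0$ and $E_1$ have probabilities bounded below. So the last two displays and \eqref{E:ends} force $\liminf_js_{n_j}/D_j>0$. By \eqref{E:R}, $s_{n_j}/a_{n_j}\to\infty$. Moreover, $\mathbf 1_{E_0}(|Z_{n_j}|-\Lambda_j)/s_{n_j}$ tends to $0$ in probability. So any limit law has an atom of mass at least $1/2$.
\end{proof}

\end{document}
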